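\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\tA}{\widetilde A}
\newcommand{\tH}{\widetilde H}
\newcommand{\tn}[1]{{|\!|\!|}#1{|\!|\!|}}

\title{\bf Ball averages and Sobolev spaces on Carnot groups and on manifolds of nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alabern, Mateu and Verdera characterized $W^{\alpha,p}(\Rn)$ by a square function of averages on balls, and used it to define Sobolev spaces of every order on a metric measure space. We determine these spaces, for all $\alpha>0$ and $1<p<\infty$, on every Carnot group with any homogeneous distance. They are the Folland--Stein spaces exactly when the moments of the unit ball of odd degree at most $\alpha$ vanish, as they do for Carnot--Carath\'eodory distances. We also prove the first order characterization on every complete manifold of nonnegative Ricci curvature, with constants depending only on $p$ and the dimension.
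\end{abstract}

\section{Introduction}

This paper extends the characterization of Sobolev spaces due to Alabern, Mateu and Verdera \cite{AMV} from $\Rn$ to two families of non-Euclidean spaces. Each space $(X,d,\mu)$ that we consider carries a nonnegative Laplacian $L$. For $\alpha>0$ and $1<p<\infty$, the Sobolev space $W^{\alpha,p}(X)$ is the domain of $L^{\alpha/2}$ in $L^p=L^p(\mu)$.

We begin with low orders of smoothness, where the condition is easiest to state. Let $A_tf(x)$ be the mean of $f$ on the open ball $B(x,t)$, and for $0<\alpha<2$ set
$$
S_\alpha(f)(x)^2=\int_0^\infty\left|\frac{A_tf(x)-f(x)}{t^\alpha}\right|^2\frac{dt}{t}.
$$
On $\Rn$ one has $\|S_1(f)\|_p\simeq\|\nabla f\|_p$. This depends on a cancellation: a linear function has the mean value property on balls. A geodesic ball in a manifold has no central symmetry, and its center of mass need not be its center. Our first result shows that a sign condition on the curvature can replace the symmetry.

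\begin{theorem}\label{T1}
Let $M$ be a complete connected Riemannian manifold of dimension $n$ with $\operatorname{Ric}\ge0$, and let $L=-\Delta$. Let $1<p<\infty$, $p_*=\max(2,p)$ and
$$
0<\alpha<1+\frac{2}{p_*(p_*+3)}.
$$
The following are equivalent.

(1) $f\in W^{\alpha,p}(M)$.

(2) $f\in L^p$ and $S_\alpha(f)\in L^p$.

In that case $\|S_\alpha(f)\|_p\simeq\|L^{\alpha/2}f\|_p$, with constants depending only on $n$, $p$ and $\alpha$. In particular,
$$
\|S_1(f)\|_p\simeq\|\nabla f\|_p,\qquad 1<p<\infty .
$$
The implication from (1) to (2), with its estimate, holds for $0<\alpha<1+2/p_*$.
\end{theorem}

Nothing is assumed about the sectional curvature, the injectivity radius or the volume of unit balls.

We pass to arbitrary orders. Let $N$ be the integer with $2N\le\alpha<2N+2$. Following \cite{AMV}, given $f,g_1,\dots,g_N\in L^p$, put
$$
R_t(x)=\fint_{B(x,t)}\Big(f(y)-f(x)-\sum_{j=1}^Ng_j(x)\,d(x,y)^{2j}\Big)\,d\mu(y),
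$$
where $g_N(x)$ is replaced by $A_tg_N(x)$ if $\alpha=2N$, and
$$
S_\alpha(f,g_1,\dots,g_N)(x)^2=\int_0^\infty\left|\frac{R_t(x)}{t^\alpha}\right|^2\frac{dt}{t}.
$$
Let $\cW^{\alpha,p}(X)$ be the set of $f\in L^p$ for which this function is in $L^p$ for some $g_1,\dots,g_N\in L^p$. (In \cite{AMV} the integral stops at the diameter of $X$. For the compact manifolds in Theorem \ref{T1} this gives the same space, since the tail is dominated by the maximal function of $f$.) The main theorem of \cite{AMV} states that $\cW^{\alpha,p}(\Rn)=W^{\alpha,p}(\Rn)$ for the Euclidean distance.

Let $G$ be a Carnot group, with stratified Lie algebra $\mathfrak g_1\oplus\dots\oplus\mathfrak g_\ell$, dilations $\delta_t$ and homogeneous dimension $\nu$. We identify $G$ with its Lie algebra by the exponential map, so that $x^{-1}=-x$ and Lebesgue measure is a Haar measure. Let $L=-\sum X_i^2$, where the $X_i$ are left invariant fields forming a basis of $\mathfrak g_1$. Let $d$ be any homogeneous distance, that is, a continuous left invariant distance with $d(\delta_tx,\delta_ty)=t\,d(x,y)$. Write $B=B(0,1)$. For smooth $f$ the function
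$$
t\longmapsto A_tf(x)=\fint_Bf(x\,\delta_ty)\,dy
$$
is smooth up to $t=0$, and we denote its Taylor series by $\sum_{j\ge0}t^jD_jf(x)$. Each $D_j$ is a left invariant differential operator, homogeneous of degree $j$. The mean of $d(x,\cdot)^{2j}$ on $B(x,t)$ is $\omega_jt^{2j}$, where $\omega_j=\nu/(\nu+2j)$. Our main result is the following.

\begin{theorem}\label{T2}
Let $G$ be a Carnot group with a homogeneous distance, $\alpha>0$ and $1<p<\infty$. The following are equivalent.

(1) $f\in W^{\alpha,p}(G)$ and $D_jf=0$ for every odd $j\le\alpha$.

(2) $f\in L^p$ and $S_\alpha(f,g_1,\dots,g_N)\in L^p$ for some $g_1,\dots,g_N\in L^p$.

The functions in (2) are unique, namely $g_j=D_{2j}f/\omega_j$. If $\alpha\ne2N$, or if $G$ is abelian, then
\begin{equation}\label{norm1}
\|S_\alpha(f,g_1,\dots,g_N)\|_p\simeq\|L^{\alpha/2}f\|_p .
\end{equation}
If $\alpha=2N$, then for every $G$
\begin{equation}\label{norm2}
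\|S_\alpha(f,g_1,\dots,g_N)\|_p+\|g_N\|_p\simeq\|L^{\alpha/2}f\|_p .
\end{equation}
Finally, $\cW^{\alpha,p}(G)=W^{\alpha,p}(G)$ if and only if
\begin{equation}\label{mom}
\int_BP=0\quad\text{for every $\delta_t$-homogeneous polynomial $P$ of odd degree at most $\alpha$.}
\end{equation}
\end{theorem}

Since $B=-B$, condition \eqref{mom} always holds when $\alpha<3$. It holds for all $\alpha$ if $B$ is invariant under the automorphism $\delta_{-1}$, which multiplies $\mathfrak g_i$ by $(-1)^i$. This is the case for every Carnot--Carath\'eodory distance, for the Kor\'anyi distance on the Heisenberg groups and for every norm on $\Rn$. Taking the Euclidean norm, one recovers the whole of \cite[Theorem 3]{AMV}. In section 4 we give a distance for which \eqref{mom} fails at $\alpha=3$.

It is asked in \cite{AMV} how $\cW^{1,p}(X)$ compares with the Haj\l asz and Newtonian spaces. The spaces in Theorems \ref{T1} and \ref{T2} are complete, doubling and support a Poincar\'e inequality, and on them the Haj\l asz and Newtonian spaces agree with $W^{1,p}$ (see \cite{HKST}). So in both settings all these spaces coincide.

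Let us describe earlier work. On $\Rn$ the range $0<\alpha<2$ goes back to Wheeden \cite{W}. The theorem of \cite{AMV} has been extended to Triebel--Lizorkin spaces \cite{YYZ,DGYY}, to weights and spherical means \cite{HL}, and to non-isotropic dilations and Hardy--Sobolev spaces \cite{S1,S2}. The only non-Euclidean case that we have found in the literature is the round sphere with $p=2$, treated by spherical harmonics in \cite{BLP,MO}.

More is known for square functions with the absolute value inside the mean. Coulhon, Russ and Tardivel-Nachef \cite{CRT} treat $0<\alpha<1$ on Lie groups and manifolds. De N\'apoli and D\'iaz Mart\'in \cite{DD} use second differences on graded groups for $0<\alpha<2$; see also \cite{FO}. These square functions dominate $S_\alpha(f)$, so in those ranges they give the implication from (1) to (2), but not its converse. Hyt\"onen and Korte \cite{HK} characterize first order spaces on doubling spaces with a Poincar\'e inequality by a different, weak type condition on mean oscillations. The limit of $t^{-2}(A_tf-f)$ as $t\to0$ is studied in sub-Riemannian and RCD settings in \cite{AKS,BJT}.

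In \cite{AMV} the Fourier transform gives an exact identity in $L^2$, and the lower bound for $S_\alpha$ follows from the upper bound by polarization. We have no such identity, so the two bounds need separate proofs. Both compare $S_\alpha$ with a square function of the heat semigroup. On manifolds, the missing cancellation is recovered by integrating by parts over the ball and applying the segment inequality of Cheeger and Colding \cite{CC}. For the lower bounds we use the fact that averaging at a large scale leaves little at much smaller scales. On manifolds this comes from the Laplacian comparison theorem. On groups it comes from the smoothness of high convolution powers of the indicator of a ball. Linear combinations of ball averages and repeated averages, which we use in section 3, appear on $\Rn$ in \cite{DGYY} and \cite{S1} respectively.

Theorem \ref{T1} is proved in section 2 and Theorem \ref{T2} in section 3. A reader interested only in groups needs just subsection \ref{tools} from section 2.

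We write $V(x,t)=\mu(B(x,t))$, and $\cM$ is the Hardy--Littlewood maximal operator. The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of the functions, points and scales involved, and $a\simeq b$ means $a\lesssim b\lesssim a$. An estimate containing an exponent $K$ is asserted for every $K>0$, with a constant depending on $K$.

\section{Proof of Theorem \ref{T1}}

\subsection{The heat square function}\label{tools}

In this subsection $X$ is either $M$ or $G$. In both cases $\mu$ is doubling. Fix an integer $k>\alpha$ and an exponent $u>p_*=\max(2,p)$, and set
$$
Q_s=(s^2L)^ke^{-s^2L}.
$$
Then $Q_s1=0$. For each $j\ge0$ the kernel of $(s^2L)^je^{-s^2L}$ is bounded in absolute value by
\begin{equation}\label{heat}
C\,V(y,s)^{-1}\big(1+d(x,y)/s\big)^{-K}.
\end{equation}
On $M$ the same bound holds for $s$ times its gradient in $x$, and the constants depend only on $n$, $j$ and $K$ (see \cite{LY,Da}; for $G$ see \cite{FS}).

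For a family of functions $(F_s)_{s>0}$ put
$$
\tn{F_s}=\Big\|\Big(\int_0^\infty|F_s|^2\,\frac{ds}{s}\Big)^{1/2}\Big\|_p .
$$
This norm does not change if $s$ is replaced by $\lambda s$. The Fefferman--Stein inequality on doubling spaces \cite{GLY}, in its continuous parameter form, says that $\cM$ is bounded on $L^a(X;L^b(ds/s))$ for $1<a,b<\infty$.

For a family of operators $T_s$, let $\|T_s\|_*$ be the least $C$ such that $\tn{T_sF_s}\le C\tn{F_s}$ for all $F$. When an operator depends on several scales $s,t,r$, this norm is computed with their ratios held fixed. It is submultiplicative, and $|T_sh|\le a\,\cM h$ implies $\|T_s\|_*\lesssim a$. In particular, $\|A_t\|_*\lesssim1$ and $\|(s^2L)^je^{-s^2L}\|_*\lesssim1$.

Let $\Pi f$ be the mean of $f$ if $X$ is compact, and $0$ otherwise. We have the reproducing formula
\begin{equation}\label{repr}
f-\Pi f=c_k\int_0^\infty Q_s^2f\,\frac{ds}{s},
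\end{equation}
which converges in $L^p$ for $f\in L^p$, and in $W^{\alpha,p}$ for $f\in W^{\alpha,p}$.

The Littlewood--Paley--Stein theorem for symmetric diffusion semigroups \cite{St,Me} states that $\tn{(s^2L)^be^{-s^2L}h}\simeq\|h-\Pi h\|_p$ for $b>0$, with constants depending only on $b$ and $p$. Hence
\begin{equation}\label{LP}
\tn{Q_sf}\simeq\|f-\Pi f\|_p,\qquad \tn{s^{-\alpha}Q_sf}\simeq\|L^{\alpha/2}f\|_p ,
\end{equation}
the second for $f\in W^{\alpha,p}$. Conversely, if $f\in L^p$ and $\tn{s^{-\alpha}Q_sf}<\infty$, then $f\in W^{\alpha,p}$. Indeed, by Minkowski's inequality and \eqref{LP}, the functions $L^{\alpha/2}e^{-\varepsilon L}f$ are bounded in $L^p$ as $\varepsilon\to0$, and the graph of $L^{\alpha/2}$ is weakly closed.

\begin{lemma}\label{kernel}
Let $\beta\in\{1,2\}$ and $a,b>0$, and let $\rho$ be a fixed multiple of $s$. Suppose that the kernel of $T_s$ satisfies
$$
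|T_s(x,y)|\lesssim\frac{a}{V(y,\rho)}\Big(1+\frac{d(x,y)}{\rho}\Big)^{-K},\qquad
\|T_s(\cdot,y)\|_\beta\lesssim b\,V(y,\rho)^{1/\beta-1}.
$$
Then $\|T_s\|_*\lesssim a^{1-\beta/u}\,b^{\beta/u}$.
\end{lemma}

\begin{proof}
Let $C_0=B(y,\rho)$ and $C_j=B(y,2^j\rho)\setminus B(y,2^{j-1}\rho)$ for $j\geq1$. Writing $|T_s|^u=|T_s|^{u-\beta}|T_s|^\beta$, we get
$$
\|T_s(\cdot,y)\|_{L^u(C_j)}\lesssim2^{-jK(1-\beta/u)}\,a^{1-\beta/u}b^{\beta/u}\,V(y,\rho)^{-1/u'} .
$$
Apply H\"older's inequality on each $C_j$ and sum, using doubling and a large $K$. This gives
$$
|T_s^*h(y)|\lesssim a^{1-\beta/u}b^{\beta/u}\,\big(\cM(|h|^{u'})(y)\big)^{1/u'} .
$$
Since $u'<\min(2,p')$, the Fefferman--Stein inequality bounds the adjoint family on $L^{p'}(X;L^2(ds/s))$. The lemma follows by duality.
\end{proof}

\begin{lemma}\label{schur}
Let $E_t:W^{\alpha,p}\to L^p$ be bounded operators with $E_t\Pi=0$. Suppose that for some $\varepsilon>0$
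$$
\|E_tQ_s\|_*\lesssim\min\big\{(t/s)^{\alpha+\varepsilon},(t/s)^{\alpha-\varepsilon}\big\}.
$$
Then $\tn{t^{-\alpha}E_tf}\lesssim\|L^{\alpha/2}f\|_p$. The same holds for $\alpha=0$, with $W^{0,p}=L^p$.
\end{lemma}

\begin{proof}
By \eqref{repr}, with $s=\lambda t$,
$$
t^{-\alpha}E_tf=c_k\int_0^\infty\lambda^\alpha\,E_tQ_{\lambda t}\big[(\lambda t)^{-\alpha}Q_{\lambda t}f\big]\,\frac{d\lambda}{\lambda}.
$$
Apply Minkowski's inequality and \eqref{LP}.
\end{proof}

\subsection{The necessary condition}

For the rest of this section $X=M$ and $H_t=I-A_t$. By the Bishop--Gromov inequality, $V(x,2t)\le2^nV(x,t)$. All constants depend only on $n$, $p$, $\alpha$ and the choices of $k$ and $u$.

\begin{lemma}\label{second}
If $g$ is smooth and $g,\Delta g\in L^2$, then $\|H_tg\|_2\lesssim t^2\|\Delta g\|_2$.
\end{lemma}

\begin{proof}
For $y$ outside the cut locus of $x$, let $\gamma_{xy}:[0,1]\to M$ be the minimizing geodesic from $x$ to $y$. With $h=g\circ\gamma_{xy}$ we have
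$$
g(y)-g(x)=h'(1)-\int_0^1\tau h''(\tau)\,d\tau .
$$
Here $h'(1)=\langle\nabla g(y),\nabla_yd(x,y)^2/2\rangle$ and $|h''(\tau)|\le d(x,y)^2|\nabla^2g|(\gamma_{xy}(\tau))$. The function $(t^2-d(x,\cdot)^2)_+$ is Lipschitz and has compact support. Integration by parts therefore gives
$$
\int_{B(x,t)}\big\langle\nabla g(y),\nabla_yd(x,y)^2/2\big\rangle\,d\mu(y)=\frac12\int_{B(x,t)}\big(t^2-d(x,y)^2\big)\,\Delta g(y)\,d\mu(y).
$$
Consequently
\begin{equation}\label{point}
|H_tg(x)|\le t^2A_t|\Delta g|(x)+t^2\int_0^1\fint_{B(x,t)}|\nabla^2g|(\gamma_{xy}(\tau))\,d\mu(y)\,d\tau .
\end{equation}

We claim that, for $F\ge0$ and $0\le\tau\le1$,
\begin{equation}\label{segment}
\iint_{d(x,y)<t}F(\gamma_{xy}(\tau))\,\frac{d\mu(y)\,d\mu(x)}{V(x,t)}\lesssim\int_MF\,d\mu .
\end{equation}
This is a form of the segment inequality of \cite{CC}. Suppose first that $\tau\ge1/2$, and fix $x$. Off the cut locus, the map $y\mapsto\gamma_{xy}(\tau)$ is injective and sends $B(x,t)$ into itself. By Bishop's comparison theorem its Jacobian is at least $\tau^n\ge2^{-n}$. So the left side of \eqref{segment} is at most $2^n\int A_tF\lesssim\int F$. If $\tau\le1/2$, exchange $x$ and $y$, using $\gamma_{xy}(\tau)=\gamma_{yx}(1-\tau)$ and $V(x,t)\simeq V(y,t)$.

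From \eqref{point}, Jensen's inequality and \eqref{segment} with $F=|\nabla^2g|^2$, we obtain
$$
\|H_tg\|_2\lesssim t^2\big(\|\Delta g\|_2+\|\nabla^2g\|_2\big).
$$
Finally, $\|\nabla^2g\|_2\le\|\Delta g\|_2$. On $C_c^\infty$ this follows from Bochner's formula and $\operatorname{Ric}\ge0$, and $C_c^\infty$ is a core for $\Delta$ \cite{Str}.
\end{proof}

Let $q_s(x,y)$ be the kernel of $Q_s$, and let $t\le s$. The kernel of $H_tQ_s$ is $H_t[q_s(\cdot,y)](x)$. By the gradient bound \eqref{heat}, it satisfies the first hypothesis of Lemma \ref{kernel} with $\rho=s$ and $a=t/s$. Also $\|\Delta q_s(\cdot,y)\|_2\lesssim s^{-2}V(y,s)^{-1/2}$ by \eqref{heat}. So Lemma \ref{second} gives the second hypothesis with $\beta=2$ and $b=(t/s)^2$. Hence
\begin{equation}\label{HQ}
\|H_tQ_s\|_*\lesssim(t/s)^{1+2/u},\qquad t\le s .
\end{equation}
For $t\ge s$ we have $\|H_tQ_s\|_*\lesssim1$. If $0<\alpha<1+2/p_*$, choose $u>p_*$ with $\alpha<1+2/u$. Lemma \ref{schur} then gives
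$$
\|S_\alpha(f)\|_p=\tn{t^{-\alpha}H_tf}\lesssim\|L^{\alpha/2}f\|_p .
$$

\subsection{Smoothed averages}

Fix a smooth nonincreasing function $\varphi$ on $[0,\infty)$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For $t>0$ set
$$
\varphi_z(x)=\varphi\big(d(x,z)/t\big),\qquad v(x)=\int\varphi_z(x)\,d\mu(z),\qquad a_t(x,z)=\frac{\varphi_z(x)}{v(x)} .
$$
Let $\tA_t$ be the operator with kernel $a_t$, and let $\tH_t=I-\tA_t$. Then $\tA_t1=1$, $v(x)\simeq V(x,t)$ and $|\nabla v(x)|\lesssim V(x,t)/t$. The kernel $a_t$ vanishes for $d(x,z)\ge t$, and its gradient in either variable is $O(t^{-1}V(z,t)^{-1})$. Writing $\varphi_z(x)$ as a superposition of indicators of balls, we find
$$
\tH_tf(x)=\int_{1/2}^1|\varphi'(\tau)|\,\frac{V(x,\tau t)}{v(x)}\,H_{\tau t}f(x)\,d\tau .
$$
The factor multiplying $H_{\tau t}f$ is bounded. Therefore, using \eqref{HQ} for the second estimate,
\begin{equation}\label{tH}
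\tn{t^{-\alpha}\tH_tf}\lesssim\|S_\alpha(f)\|_p,\qquad\|\tH_tQ_r\|_*\lesssim(t/r)^{1+2/u}\quad(t\le r).
\end{equation}

The next lemma says that the Laplacian of $a_t(\cdot,z)$ is a measure of total variation $O(t^{-2})$.

\begin{lemma}\label{measure}
For every locally Lipschitz function $\zeta$ and every $z\in M$,
$$
\Big|\int\langle\nabla_xa_t(x,z),\nabla\zeta(x)\rangle\,d\mu(x)\Big|\lesssim t^{-2}\sup_{B(z,t)}|\zeta| .
$$
\end{lemma}

\begin{proof}
The Laplacian comparison theorem says that $\Delta d(\cdot,z)\le(n-1)/d(\cdot,z)$ in the sense of distributions on $M\setminus\{z\}$. Since $\varphi'\le0$ and $\varphi'$ is supported in $[1/2,1]$, it follows that
$$
\int\langle\nabla\varphi_z,\nabla\zeta\rangle\,d\mu\le Ct^{-2}\int_{B(z,t)}\zeta\,d\mu
$$
whenever $\zeta\ge0$ on $B(z,t)$. For general $\zeta$, apply this to $\sup_{B(z,t)}|\zeta|\pm\zeta$. We get
\begin{equation}\label{lapphi}
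\Big|\int\langle\nabla\varphi_z,\nabla\zeta\rangle\,d\mu\Big|\lesssim t^{-2}\,V(z,t)\sup_{B(z,t)}|\zeta| .
\end{equation}
By the product rule, almost everywhere
$$
\Big\langle\nabla\frac{\varphi_z}{v},\nabla\zeta\Big\rangle
=\Big\langle\nabla\varphi_z,\nabla\frac{\zeta}{v}\Big\rangle
-\Big\langle\nabla v,\nabla\frac{\zeta\varphi_z}{v^2}\Big\rangle
+\zeta\Big(\frac{\langle\nabla\varphi_z,\nabla v\rangle}{v^2}+\Big\langle\nabla v,\nabla\frac{\varphi_z}{v^2}\Big\rangle\Big).
$$
The integral of the first term is controlled by \eqref{lapphi}. In the second term write $\nabla v=\int\nabla\varphi_{z'}\,d\mu(z')$. Only points $z'\in B(z,2t)$ contribute, and we apply \eqref{lapphi} to each of them. The third term vanishes outside $B(z,t)$ and is $O(|\zeta|\,t^{-2}V(z,t)^{-1})$.
\end{proof}

\begin{lemma}\label{smooth}
Let $\theta=(u+2)/(u+3)$ and $\sigma=1+\dfrac{2}{u(u+3)}$. For $s\le t$ and every $r>0$,
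$$
\|Q_s\tA_tQ_r\|_*\lesssim(s/t)^\sigma\min\big\{(r/t)^{1-\theta},(t/r)^\sigma\big\}.
$$
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{two}
\|Q_s\tA_t\|_*\lesssim(s/t)^{1+1/u},\qquad\|Q_s\tA_tQ_r\|_*\lesssim(s/t)^{1+1/u}\,\frac tr\quad(r\ge t).
\end{equation}
Both kernels have the form $Q_sh_y(x)$. In the first case $h_y=a_t(\cdot,y)$, and we set $\rho=t$. In the second $h_y=\tA_tg$ with $g=q_r(\cdot,y)$, and we set $\rho=r$. We claim that in both cases, for bounded Lipschitz $\zeta$,
\begin{equation}\label{hy}
|\nabla h_y(x)|\lesssim\frac{(1+d(x,y)/\rho)^{-K}}{\rho\,V(y,\rho)},\qquad
\Big|\int\langle\nabla h_y,\nabla\zeta\rangle\,d\mu\Big|\lesssim\frac{\|\zeta\|_\infty}{t\rho}.
\end{equation}
In the first case this is the gradient bound for $a_t$ together with Lemma \ref{measure}. In the second case we use $\int\nabla_xa_t(x,z)\,d\mu(z)=0$. It gives
$$
|\nabla h_y(x)|=\Big|\int\nabla_xa_t(x,z)\,(g(z)-g(x))\,d\mu(z)\Big|\lesssim\sup_{B(x,t)}|\nabla g|,
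$$
and also
$$
\int\langle\nabla h_y,\nabla\zeta\rangle\,d\mu=\iint\Big\langle\nabla_xa_t(x,z),\nabla_x\big[(g(z)-g(x))\,\zeta(x)\big]\Big\rangle\,d\mu(x)\,d\mu(z).
$$
By Lemma \ref{measure}, the last expression is at most $Ct^{-1}\|\zeta\|_\infty\int\sup_{B(z,t)}|\nabla g|\,d\mu(z)$ in absolute value. Now \eqref{hy} follows from \eqref{heat}, because $t\le r$.

Since $Q_s1=0$, we can write $Q_sh_y(x)=\int q_s(x,z)(h_y(z)-h_y(x))\,d\mu(z)$. Integrating the first bound in \eqref{hy} along a minimizing geodesic from $x$ to $z$, and using \eqref{heat} and $s\le\rho$, we get
\begin{equation}\label{Qh}
|Q_sh_y(x)|\lesssim\frac s\rho\,\frac{(1+d(x,y)/\rho)^{-K}}{V(y,\rho)} .
\end{equation}
Next, let $\psi\in C_c^\infty$ and $\zeta=(s^2L)^{k-1}e^{-s^2L}\psi$. Then $\|\zeta\|_\infty\lesssim\|\psi\|_\infty$ and
$$
\int\psi\,Q_sh_y\,d\mu=s^2\int\langle\nabla h_y,\nabla\zeta\rangle\,d\mu .
$$
So the second bound in \eqref{hy} gives $\|Q_sh_y\|_1\lesssim s^2/(t\rho)$. Lemma \ref{kernel}, with $\beta=1$, $a=s/\rho$ and $b=s^2/(t\rho)$, proves \eqref{two}.

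We need two further bounds. Let $r\le t$. The kernel of $\tA_tQ_r$ is $Q_r[a_t(x,\cdot)](y)$, and the argument for \eqref{Qh} shows that $|\tA_tQ_rh|\lesssim(r/t)\,\cM h$. Hence
\begin{equation}\label{small}
\|Q_s\tA_tQ_r\|_*\lesssim r/t,\qquad r\le t .
\end{equation}
For $r\ge t$, write $Q_s\tA_tQ_r=Q_sQ_r-Q_s\tH_tQ_r$. Moving one factor $L$ from $Q_s$ to $Q_r$ shows that $\|Q_sQ_r\|_*\lesssim(s/r)^2$. With \eqref{tH} this yields
\begin{equation}\label{large}
\|Q_s\tA_tQ_r\|_*\lesssim(t/r)^{1+2/u},\qquad r\ge t .
\end{equation}
Take the geometric mean of \eqref{two}, with weight $\theta$, and of \eqref{small} or \eqref{large}, with weight $1-\theta$. The lemma follows, since
$$
\theta(1+1/u)=\theta+(1-\theta)(1+2/u)=\sigma .\qedhere
$$
\end{proof}

\subsection{The sufficient condition}

Let $\alpha$ be as in Theorem \ref{T1}, and choose $u>p_*$ so close to $p_*$ that $\alpha<\sigma$. Suppose that $f$ and $S_\alpha(f)$ are in $L^p$. For $\varepsilon>0$ put
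$$
w(s)=\max(s,\varepsilon)^{-\alpha},\qquad I_\varepsilon=\tn{w(s)\,Q_sf}.
$$
By \eqref{LP}, $I_\varepsilon\lesssim\varepsilon^{-\alpha}\|f\|_p<\infty$.

Let $\Lambda\ge1$ and $t=\Lambda s$. Since $Q_s\tA_t$ annihilates constants, \eqref{repr} gives
$$
Q_sf=Q_s\tH_tf+c_k\int_0^\infty Q_s\tA_tQ_{\lambda t}\,[Q_{\lambda t}f]\,\frac{d\lambda}{\lambda}.
$$
We have $w(s)\le\Lambda^\alpha t^{-\alpha}$ and $w(s)\le\Lambda^\alpha\max(1,\lambda)^\alpha\,w(\lambda t)$. By \eqref{tH} and Lemma \ref{smooth},
$$
I_\varepsilon\le C\Lambda^\alpha\|S_\alpha(f)\|_p+C\Lambda^{\alpha-\sigma}I_\varepsilon\int_0^\infty\max(1,\lambda)^\alpha\min\{\lambda^{1-\theta},\lambda^{-\sigma}\}\,\frac{d\lambda}{\lambda},
$$
with $C$ independent of $\Lambda$ and $\varepsilon$. The integral is finite because $\theta<1$ and $\alpha<\sigma$. Fix $\Lambda$ so large that the last term is at most $I_\varepsilon/2$, and let $\varepsilon\to0$. We conclude that $\tn{s^{-\alpha}Q_sf}\lesssim\|S_\alpha(f)\|_p$. By subsection \ref{tools}, $f\in W^{\alpha,p}$ and $\|L^{\alpha/2}f\|_p\lesssim\|S_\alpha(f)\|_p$.

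The statement about $\nabla f$ follows from Bakry's theorem \cite{Ba}: if $\operatorname{Ric}\ge0$, then $\|\nabla f\|_p\simeq\|L^{1/2}f\|_p$ for $1<p<\infty$. As $C_c^\infty$ is dense in both spaces \cite{Str}, the domain of $L^{1/2}$ is the usual first order Sobolev space. \qed

\section{Proof of Theorem \ref{T2}}

\subsection{Averages as convolutions}

Write $|x|=d(0,x)$, $f*g(x)=\int f(y)\,g(y^{-1}x)\,dy$ and $\psi_t=t^{-\nu}\psi\circ\delta_{1/t}$. If $\chi=1_B/\mu(B)$, then $A_tf=f*\chi_t$. Also $Q_sf=f*q_s$, where $q$ is a Schwartz function with zero integral \cite{FS}. A left invariant differential operator $D$ satisfies $D(f*g)=f*Dg$. If it is homogeneous of degree $j\le\alpha$, then it maps $W^{\alpha,p}$ boundedly into $L^p$, and $\|Df\|_p\lesssim\|L^{j/2}f\|_p$ \cite[\S4]{F}.

Each $A_t$ is symmetric, so each $D_j$ is formally symmetric. If $\psi$ is a Schwartz function and $m\ge0$, Taylor's formula in $t$ gives
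\begin{equation}\label{taylor}
\Big|A_t\psi(x)-\sum_{j=0}^mt^jD_j\psi(x)\Big|\lesssim t^{m+1}(1+|x|)^{-K},\qquad0<t\le1 .
\end{equation}
Moreover, $D_j\psi(0)$ is the mean on $B$ of the part of homogeneous degree $j$ of the Taylor series of $\psi$ at $0$. By left invariance,
\begin{equation}\label{Dzero}
D_j=0\iff\int_BP=0\ \text{ for every homogeneous polynomial $P$ of degree $j$.}
\end{equation}

\begin{lemma}\label{cancel}
Let $\psi$ be a Schwartz function with zero integral. For $s\le t$, the operator $h\mapsto h*\psi_s*\chi_t$ has $\|\cdot\|_*$ norm $O((s/t)^{1/u})$.
\end{lemma}

\begin{proof}
The decay of $\psi$ gives $|\psi_s*\chi_t(x)|\lesssim t^{-\nu}(1+|x|/t)^{-K}$. By the triangle inequality, the symmetric difference of $B(y,t)$ and $B(0,t)$ lies in $\{x:\big||x|-t\big|\le|y|\}$. Since $V(0,r)=\mu(B)\,r^\nu$, it follows that $\|\chi_t(y^{-1}\cdot)-\chi_t\|_1\lesssim|y|/t$. As $\psi$ has zero integral,
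$$
\|\psi_s*\chi_t\|_1\le\int|\psi_s(y)|\,\|\chi_t(y^{-1}\cdot)-\chi_t\|_1\,dy\lesssim s/t .
$$
Apply Lemma \ref{kernel} with $\rho=t$, $\beta=1$, $a=1$ and $b=s/t$.
\end{proof}

\subsection{The necessary condition}\label{nec}

Define
$$
E_t=A_t-\sum_{0\le j<\alpha}t^jD_j-t^\alpha A_tD_\alpha ,
$$
where the last term is present only if $\alpha$ is an integer. Suppose that $f$ satisfies (1), and let $g_j=D_{2j}f/\omega_j$. Then $g_j\in L^p$ and $R_t=E_tf$. We check the hypothesis of Lemma \ref{schur}.

By homogeneity, $E_tQ_sh=h*(E_{t/s}q)_s$. Let $t\le s$. Apply \eqref{taylor} to $q$ with $m=\lfloor\alpha\rfloor$ and, if $\alpha$ is an integer, also to $D_\alpha q$ with $m=0$. We get $|E_{t/s}q(x)|\lesssim(t/s)^{\lfloor\alpha\rfloor+1}(1+|x|)^{-K}$. Thus
$$
\|E_tQ_s\|_*\lesssim(t/s)^{\lfloor\alpha\rfloor+1},\qquad t\le s .
$$

For $t\ge s$ we estimate the terms separately. We have $\|A_tQ_s\|_*\lesssim1$, and $\|t^jD_jQ_s\|_*\lesssim(t/s)^j$ for each $j<\alpha$. If $\alpha$ is an integer, then
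$$
t^\alpha A_tD_\alpha Q_sh=(t/s)^\alpha\,h*(D_\alpha q)_s*\chi_t .
$$
Since $D_\alpha q$ has zero integral, Lemma \ref{cancel} bounds the norm of this operator by $C(t/s)^{\alpha-1/u}$. Lemma \ref{schur} now gives
\begin{equation}\label{upper}
\|S_\alpha(f,g_1,\dots,g_N)\|_p\lesssim\|L^{\alpha/2}f\|_p .
\end{equation}
If $\alpha=2N$ we also have $\|g_N\|_p\lesssim\|L^{\alpha/2}f\|_p$.

\subsection{Iterated averages}

In this subsection $\kappa$ is a finite linear combination of dilates of $\chi$ with $\int\kappa=1$, and $U_tf=f*\kappa_t$. The boundary of $B$ need not be smooth, so the regularity we need has to come from convolution.

\begin{lemma}\label{power}
For $m$ large, the convolution power $\kappa^{*m}$ is of class $C^{2k}$.
\end{lemma}

\begin{proof}
Let $|\cdot|_e$ be a Euclidean norm on $G$, and recall that $\ell$ is the step of $G$. For $x$ in a bounded set and $|h|_e\le1$ we have $d(x,x+h)\lesssim|h|_e^{1/\ell}$. As in Lemma \ref{cancel}, it follows that
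$$
\|\kappa(\cdot+h)-\kappa\|_1\lesssim|h|_e^{1/\ell}.
$$
Take differences of the Euclidean mollifications of $\kappa$ at the scales $2^{-j}$. This gives a decomposition $\kappa=\sum_{j\ge0}\kappa^{(j)}$ in $L^1$, with all terms supported in a fixed compact set and
$$
\|\kappa^{(j)}\|_1\lesssim2^{-j/\ell},\qquad\|\kappa^{(j)}\|_{C^{2k}}\lesssim2^{2kj}.
$$
In a product $\kappa^{(j_1)}*\dots*\kappa^{(j_m)}$, choose $i$ for which $j_i$ is smallest. The product is a superposition of the functions $x\mapsto\kappa^{(j_i)}(yxz)$, with $y$ and $z$ in a fixed compact set. The total mass of the superposition is at most $\prod_{l\ne i}\|\kappa^{(j_l)}\|_1$. Put $J=j_1+\dots+j_m$, so that $j_i\le J/m$. Then
$$
\|\kappa^{(j_1)}*\dots*\kappa^{(j_m)}\|_{C^{2k}}\le C_m\,2^{(2k+1/\ell)j_i-J/\ell}\le C_m\,2^{-J(1-(2k\ell+1)/m)/\ell}.
$$
This is summable over $j_1,\dots,j_m$ when $m>2k\ell+1$.
\end{proof}

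\begin{lemma}\label{lower}
For every $f\in L^p$ we have $\tn{s^{-\alpha}Q_sf}\lesssim\tn{t^{-\alpha}(f-U_tf)}$.
\end{lemma}

\begin{proof}
Let $m$ be as in Lemma \ref{power}, and set $\phi=\kappa^{*m}$ and $Y_t=U_t^m$, so that $Y_tf=f*\phi_t$. Since $I-Y_t=\sum_{i<m}U_t^i(I-U_t)$,
\begin{equation}\label{YU}
\tn{t^{-\alpha}(f-Y_tf)}\lesssim\tn{t^{-\alpha}(f-U_tf)} .
\end{equation}
Let $\Lambda\ge2$ and $t_j=\Lambda^js$. Put $Z_0=I$ and $Z_j=Y_{t_0}Y_{t_1}\cdots Y_{t_{j-1}}$. For every $J\ge1$ we have the telescoping identity
\begin{equation}\label{tele}
Q_sf=\sum_{j=0}^{J-1}Q_sZ_j\,(f-Y_{t_j}f)+Q_sZ_Jf .
\end{equation}

For $j\ge1$ we have $Z_jh=h*\Theta$, where $\Theta=\phi_\tau*\eta$, $\tau=t_{j-1}$ and $\eta=\phi_{t_{j-2}}*\dots*\phi_{t_0}$. (For $j=1$, $\eta$ is the Dirac mass.) The measure $\eta$ has total variation at most $\|\phi\|_1^{j-1}$. Since $\Lambda\ge2$, it is supported in $B(0,C\tau)$, with $C$ independent of $j$ and $\Lambda$. Rescale to $\tau=1$ and differentiate $\Theta(x)=\int\phi(xy^{-1})\,d\eta(y)$ under the integral sign. This gives
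$$
|L^k\Theta|\lesssim\|\phi\|_1^{j-1}\,\tau^{-2k-\nu}\,1_{B(0,C'\tau)} .
$$
Now $Q_sZ_jh=s^{2k}e^{-s^2L}(h*L^k\Theta)$, and $\|\phi\|_1\ge1$. Hence
\begin{equation}\label{QZ}
|Q_sZ_jh|\lesssim\|\phi\|_1^{j}\,\Lambda^{-2k(j-1)}\,\cM\cM h ,
\end{equation}
with a constant independent of $j$ and $\Lambda$. This also holds for $j=0$.

Since $2k>\alpha$, we can fix $\Lambda$ with $\|\phi\|_1\Lambda^{\alpha-2k}\le1/2$. By \eqref{QZ}, the last term in \eqref{tele} tends to $0$ almost everywhere as $J\to\infty$. Using $s^{-\alpha}=\Lambda^{j\alpha}t_j^{-\alpha}$, we obtain
$$
\tn{s^{-\alpha}Q_sf}\lesssim\Lambda^{2k}\sum_{j\ge0}\big(\|\phi\|_1\Lambda^{\alpha-2k}\big)^j\,\tn{t^{-\alpha}(f-Y_tf)} .
$$
The lemma follows from \eqref{YU}.
\end{proof}

\subsection{The sufficient condition}

Assume (2), and write $S=S_\alpha(f,g_1,\dots,g_N)$. We first eliminate the functions $g_j$. The Vandermonde system
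$$
\sum_{i=1}^{N+1}b_i=1,\qquad\sum_{i=1}^{N+1}b_i\,i^{2j}=0\quad(1\le j\le N)
$$
has a solution. Let $\kappa=\sum_ib_i\chi_i$ and $U_tf=f*\kappa_t=\sum_ib_iA_{it}f$.

If $\alpha\ne2N$, then $U_tf-f=\sum_ib_iR_{it}$. Lemma \ref{lower} gives
\begin{equation}\label{low1}
\tn{s^{-\alpha}Q_sf}\lesssim\|S\|_p .
\end{equation}

If $\alpha=2N$, then
$$
U_tf-f=\sum_ib_iR_{it}+\omega_N\,t^\alpha F_tg_N,\qquad F_t=\sum_ib_i\,i^{2N}A_{it}.
$$
The coefficients in $F_t$ sum to zero. So \eqref{taylor} with $m=0$ gives $\|F_tQ_s\|_*\lesssim t/s$ for $t\le s$. Lemma \ref{cancel} gives $\|F_tQ_s\|_*\lesssim(s/t)^{1/u}$ for $t\ge s$. By the case $\alpha=0$ of Lemma \ref{schur}, $\tn{F_tg_N}\lesssim\|g_N\|_p$. Lemma \ref{lower} now gives
\begin{equation}\label{low2}
\tn{s^{-\alpha}Q_sf}\lesssim\|S\|_p+\|g_N\|_p .
\end{equation}
In both cases $f\in W^{\alpha,p}$, by subsection \ref{tools}.

To identify the $g_j$, take $\psi\in C_c^\infty(G)$ and set $\Psi(t)=\int R_t\,\psi$. Moving $A_t$ onto $\psi$, we see that $\Psi$ is smooth up to $t=0$. For $1\le j\le\alpha$, its Taylor coefficient of order $j$ is
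$$
\int\psi\,D_jf\quad\text{if $j$ is odd},\qquad\int\psi\,\big(D_jf-\omega_{j/2}\,g_{j/2}\big)\quad\text{if $j$ is even}.
$$
On the other hand, Minkowski's inequality gives
$$
\Big(\int_0^1|\Psi(t)|^2\,\frac{dt}{t^{2\alpha+1}}\Big)^{1/2}\le\int S\,|\psi|<\infty .
$$
So all these coefficients vanish. This proves (1), and shows that $g_j=D_{2j}f/\omega_j$.

Together with \eqref{LP} and subsection \ref{nec}, estimates \eqref{low1} and \eqref{low2} prove \eqref{norm1} for $\alpha\ne2N$ and \eqref{norm2} for $\alpha=2N$.

If \eqref{mom} holds, then $D_j=0$ for odd $j\le\alpha$ by \eqref{Dzero}, and so $\cW^{\alpha,p}=W^{\alpha,p}$. Conversely, if the two spaces agree, these operators annihilate $C_c^\infty(G)\subset W^{\alpha,p}$, and \eqref{mom} follows from \eqref{Dzero}.

\subsection{The abelian case with \boldmath$\alpha=2N$}

It remains to remove $\|g_N\|_p$ from \eqref{low2} when $G=\Rn$ and $d$ comes from an arbitrary norm. We use the classical construction of a Calder\'on reproducing formula. We know that $R_t=E_tf$, and the odd $D_j$ vanish. If $P_j$ is the symbol of $D_j$, the Fourier multiplier of $E_t$ is $e(t\xi)$, where
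$$
e(\xi)=\widehat\chi(\xi)\big(1-P_{2N}(\xi)\big)-\sum_{j=0}^{N-1}P_{2j}(\xi).
$$
Let $\xi\ne0$. If $e(t\xi)$ vanished for all $t>0$, the entire function $z\mapsto\widehat\chi(z\xi)$ would be rational, hence a polynomial. This is impossible, because it equals $1$ at $0$ and tends to $0$ along the real axis.

By compactness of the unit sphere, there is therefore a nonnegative $\vartheta\in C_c^\infty(\Rn\setminus\{0\})$ such that
$$
\Omega(\xi)=\int_0^\infty|e(t\xi)|^2\,\vartheta(t\xi)\,\frac{dt}{t}>0,\qquad\xi\ne0 .
$$
The function $\Omega$ is smooth and homogeneous of degree $0$. Define $\eta$ by $\widehat\eta=\vartheta\,\overline e/\Omega$. Then $\int_0^\infty\widehat\eta(t\xi)\,e(t\xi)\,dt/t=1$ for $\xi\neq0$, so
$$
Q_sf=\int_0^\infty Q_s(R_t*\eta_t)\,\frac{dt}{t}.
$$
Since $\widehat\eta$ is smooth and supported in an annulus, $|Q_s(h*\eta_t)|\lesssim\min(s/t,t/s)^{2k}\,\cM h$. As $2k>\alpha$, Minkowski's inequality gives $\tn{s^{-\alpha}Q_sf}\lesssim\tn{t^{-\alpha}R_t}=\|S\|_p$. This completes the proof of Theorem \ref{T2}. \qed

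\section{Final remarks}

Condition \eqref{mom} can fail. Write the first Heisenberg group as $\R^2\times\R$, with the product
$$
(v,z)(v',z')=\big(v+v',\,z+z'+\tfrac12(v_1v_2'-v_2v_1')\big),
$$
and consider the bounded open set
$$
B=\{(v,z):|v|<1,\ |z-v_1/2|<1\}=B^{-1}.
$$
Let $(v,z),(v',z')\in B$, $0<\tau<1$ and $(v'',z'')=\delta_\tau(v,z)\,\delta_{1-\tau}(v',z')$. Then $|v''|<1$ and
$$
|z''-v_1''/2|<\tau^2+(1-\tau)^2+\tfrac32\,\tau(1-\tau)\le1 .
$$
Thus $\delta_\tau B\cdot\delta_{1-\tau}B\subset B$. It follows, as in \cite{HS}, that the gauge $\inf\{t>0:x\in\delta_tB\}$ is subadditive and defines a homogeneous distance with unit ball $B$. The polynomial $v_1z$ is homogeneous of degree $3$, and
$$
\int_Bv_1z\,dv\,dz=\int_{|v|<1}v_1^2\,dv>0 .
$$
For this distance and every $\alpha\ge3$, the space $\cW^{\alpha,p}$ is a proper subspace of $W^{\alpha,p}$. For the Kor\'anyi distance the two are equal. All homogeneous distances on a group are bi-Lipschitz equivalent, so the spaces of \cite{AMV} are not bi-Lipschitz invariants when $\alpha\ge3$. By Theorem \ref{T2}, they do not depend on the homogeneous distance when $\alpha<3$.

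Three questions remain open. We do not know whether $\|g_N\|_p$ can be dropped from \eqref{norm2} on a nonabelian group; this concerns only the seminorm, not the identification of the space. We do not know the optimal range of $\alpha$ in Theorem \ref{T1}, where the upper limit comes from the geometric mean taken in Lemma \ref{smooth}. Finally, since the constants in Theorem \ref{T1} depend on the manifold only through its dimension, it is natural to expect the same statement on $\mathrm{RCD}(0,n)$ spaces, but we have not proved it.

\end{document}
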